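\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\C{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\HH{{\mathbb{H}}}
\def\A{{\mathcal{A}}}
\def\OO{{\mathcal{O}}}
\def\ta{{\widetilde{\alpha}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newcommand{\eop}{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Logarithmic derivations and minimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Koszul complex of the partial derivatives of a weighted homogeneous polynomial of degree $d$ is exact, apart from its last term, in all degrees less than $\alpha d$. Here $\alpha$ is the minimal exponent away from the origin, and the singularities are arbitrary. For plane curves this proves Sticlaru's conjecture on the minimal degree of a logarithmic derivation.
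\end{abstract}

\section{Introduction}

Let $\ell\ge 2$, $S:=\C[x_1,\ldots,x_\ell]$, $\Der S:=\oplus_{i=1}^\ell S\partial_{x_i}$, and let $\Omega^j$ be the module of polynomial $j$-forms. We put $\deg x_i=\deg dx_i=1$ unless other weights are specified. Let $f\in S$ be a nonzero homogeneous polynomial of degree $d>0$. Its \textbf{logarithmic derivation module} decomposes as
$$
D(f):=\{\theta\in\Der S\mid \theta(f)\in Sf\}=S\theta_E\oplus D_0(f),
$$
where $\theta_E$ is the Euler derivation and $D_0(f):=\{\theta\mid\theta(f)=0\}$. The degree of a derivation means the degree of its coefficients, and $\mdr(f)$ denotes the least degree of a nonzero element of $D_0(f)$. More generally, we have the \textbf{Koszul cohomology}
$$
H^j(f):=\frac{\{\omega\in\Omega^j\mid df\wedge\omega=0\}}{df\wedge\Omega^{j-1}}=\bigoplus_k H^j(f)_k .
$$
Contraction with $dx_1\wedge\cdots\wedge dx_\ell$ identifies $H^{\ell-1}(f)_{r+\ell-1}$ with the quotient of $D_0(f)_r$ by the \textbf{Koszul derivations}, i.e., the $S$-linear combinations of the derivations $f_{x_a}\partial_{x_b}-f_{x_b}\partial_{x_a}$.

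The number $\mdr(f)$ is a basic invariant in the theory of free divisors. For a reduced plane curve it decides the stability of the logarithmic bundle, and together with the total Tjurina number it decides freeness. So one would like to bound it from below by local data. The relevant datum is the minimal exponent $\ta_x(f)$ of $f$ at a point $x$, which is recalled in Definition \ref{minexp}.

\begin{define}
We put
$$
\alpha(f):=\min\{\ta_x(f)\mid x\in\C^\ell\setminus\{0\},\ f(x)=0\},\qquad c(f):=\min\{\alpha(f),1\}.
$$
\end{define}

For homogeneous $f$, these are the \textbf{minimal exponent} and the \textbf{log canonical threshold} of the hypersurface $Z=\{f=0\}\subset\PP^{\ell-1}$.

Following work on nodal hypersurfaces in \cite{DSt}, Dimca and Saito proved in \cite{DSa} that $H^{\ell-1}(f)_k=0$ for $k<\alpha(f)d$, provided that all the singularities of $Z$ are isolated and weighted homogeneous. For plane curves with such singularities this gives $\mdr(f)\ge c(f)d-2$, and Dimca and Sernesi applied this bound to stability, freeness and Torelli problems in \cite{DSe}. The proof depends on the degeneration of the pole order spectral sequence, which can fail for other singularities. Recently Sticlaru proposed that the hypothesis is nevertheless unnecessary, and checked this in special cases, for example when $\mdr(f)\le 1$.

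\begin{conj}[Conjecture 7.1, \cite{St}]
If $f=0$ is a reduced plane curve of degree $d$, then $\mdr(f)\ge c(f)d-2$.
\label{conj}
\end{conj}

In this article we remove both hypotheses from the theorem of Dimca and Saito, in every dimension. When the singularities are not isolated, lower Koszul cohomology groups appear, and the same bound holds for all of them:

\begin{theorem}
Let $\deg x_i=\deg dx_i=w_i$ be positive integers, and let $f\in S$ be any nonzero weighted homogeneous polynomial of degree $d>0$. Then
$$
H^j(f)_k=0\qquad\mbox{for all } j<\ell \mbox{ and } k<\alpha(f)d .
$$
\label{main}
\end{theorem}

For $j=\ell-1$ and the standard grading we obtain the following.

\begin{theorem}
Let $f\neq 0$ be homogeneous of degree $d>0$. Then every element of $D_0(f)$ of degree less than $\alpha(f)d-\ell+1$ is a Koszul derivation, and
$$
\mdr(f)\ge c(f)d-\ell+1 .
$$
In particular, Conjecture \ref{conj} is true.
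\label{mdr}
\end{theorem}

So a reduced hypersurface in $\PP^n$ with log canonical threshold $c$, invariant under a one-dimensional foliation of degree $r$, has degree at most $(r+n)/c$. For normal crossing hypersurfaces this is the known bound $r+n$ in Poincar\'e's problem, see \cite{BM}.

Both theorems are sharp, see Examples \ref{ex1}, \ref{ex2} and \ref{weyl}. We can also say what happens at the bound. Let $M_f:=f^{-1}(1)$ be the \textbf{Milnor fiber}, and let $H^i(M_f,\C)_\lambda$ be the $\lambda$-eigenspace of the monodromy $x\mapsto e^{2\pi\sqrt{-1}/d}x$.

\begin{theorem}
Let $f$ be reduced and homogeneous of degree $d$. Assume that $k:=\alpha(f)d$ is an integer, and put $\lambda:=e^{2\pi\sqrt{-1}\alpha(f)}$. Then for $2\le j<\ell$,
$$
\dim H^j(f)_k\le\dim H^{j-1}(M_f,\C)_\lambda .
$$
\label{boundary}
\end{theorem}

The proofs compare the Hodge and pole order filtrations, as in \cite{DD}, \cite{DSa} and \cite{MP1}. This comparison sees only the integer part of $\alpha(f)$, which is zero for most singular curves. So we apply it to another hypersurface, obtained from $f$ by a general finite covering and by adding powers of new variables. These two devices are borrowed from the covering lemma in \cite{BG} and from the study of the spectrum in \cite{Ste}. They carry a nonzero Koszul class to a nonzero one, and they raise the lower bound for the minimal exponent to an integer. When $\alpha(f)\le 1$, the resulting statement is close in spirit to the Bogomolov--Sommese vanishing in \cite{Gr}, which we do not use.

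The rest of the article has two sections. In \S2 we state the known results on which the proofs depend. In \S3 we prove the three theorems, and then turn to examples and to applications to Jacobian algebras, stability and hyperplane arrangements.

\section{Preliminaries}

All varieties are over $\C$. We refer to \cite{MP1} and \cite{MP2} for background on this section. First let us recall the minimal exponent.

\begin{define}[\cite{S2}]
Let $h\ne0$ be a regular function on a smooth variety, let $h(x)=0$, and let $b_{h,x}(s)$ be the local Bernstein--Sato polynomial. The \textbf{minimal exponent} $\ta_x(h)$ is the negative of the largest root of $b_{h,x}(s)/(s+1)$. It is $\infty$ if $dh(x)\neq0$.
\label{minexp}
\end{define}

The minimal exponent depends only on the ideal $(h)$, and it is unchanged under pull-back by a smooth morphism. As a function of $x$ it takes finitely many values, each a positive rational number or $\infty$. The log canonical threshold of $h$ at $x$ is $\min\{\ta_x(h),1\}$, see Theorem 10.6 in \cite{K}. We need the following case of the Thom--Sebastiani formula.

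\begin{theorem}[\cite{S3}]
Let $y$ be a new variable and $D\ge2$. Then
$$
\ta_{(x,0)}(h+y^D)=\ta_x(h)+1/D .
$$
\label{TS}
\end{theorem}

Next let $Z$ be a reduced divisor on a smooth variety $X$. The sheaf $\OO_X(*Z)$ of functions with poles along $Z$ underlies a mixed Hodge module, so it has an increasing \textbf{Hodge filtration} $F_p$. It also has the \textbf{pole order filtration} $P_p:=\OO_X((p+1)Z)$ for $p\ge0$. Both are zero for $p<0$.

\begin{theorem}[\cite{S2}]
It holds that $F_p\subset P_p$ for all $p$. If the minimal exponent of $Z$ is at least an integer $m$ at every point, then $F_p=P_p$ for $p\le m-1$.
\label{FP}
\end{theorem}

Thus $F_p=I_p(Z)P_p$ for an ideal sheaf $I_p(Z)$, called the \textbf{Hodge ideal}.

\begin{theorem}[Generic restriction, \S16 in \cite{MP1}]
Fix $p\ge0$. If $H$ is a general member of a base point free linear system on $X$, then $I_p(Z|_H)=I_p(Z)\cdot\OO_H$. In particular, if $F_p=P_p$ for $(X,Z)$, then $F_p=P_p$ for $(H,Z|_H)$.
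\label{restriction}
\end{theorem}

Put $n:=\dim X$ and $\Gr_p:=F_p/F_{p-1}$. For each integer $a$, exterior differentiation induces an $\OO_X$-linear complex $C_a$ with terms
$$
C_a^i:=\Omega_X^i\otimes\Gr_{i-a}\qquad(0\le i\le n).
$$
We place $C_a^i$ in cohomological degree $i$. So $C_a$ is a graded piece of the de Rham complex of $\OO_X(*Z)$, without the customary shift by $n$. The following are the Kodaira--Saito vanishing theorem and the strictness of the Hodge filtration for this module.

\begin{theorem}[\cite{S1}]
Assume that $X$ is projective.

(1)\,\, If $L$ is an ample line bundle, then $\HH^i(X,C_a\otimes L^{-1})=0$ for $i<n$.

(2)\,\, There are natural isomorphisms $\HH^i(X,C_a)\simeq\Gr_F^aH^i(X\setminus Z,\C)$.
\label{KS}
\end{theorem}

On $X=\PP^n$, the space $H^0(X,\Omega_X^i(e))$ consists of the polynomial $i$-forms of degree $e$ that are killed by the contraction $\iota$ with $\theta_E$. Bott's formula gives
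\begin{equation}
H^q(\PP^n,\Omega_{\PP^n}^i(e))=0\qquad(q>0,\ e>0).
\label{bott}
\end{equation}

The last result is needed only for Theorem \ref{boundary}.

\begin{theorem}[Join theorem, \cite{O}]
Let $f(x)$ and $h(y)$ be nonzero homogeneous polynomials of degree $d$ in disjoint sets of variables. Then the map from the join
$$
M_f*M_h\rightarrow M_{f+h},\qquad (x,y,\tau)\mapsto(\tau^{1/d}x,(1-\tau)^{1/d}y)
$$
is a homotopy equivalence.
\label{join}
\end{theorem}

\section{Main theorem}

We begin with the case in which an integer bound is enough.

\begin{prop}
Let $g\in\C[z_0,\ldots,z_n]$ be reduced and homogeneous of degree $D>0$, and let $Z\subset X:=\PP^n$ be its zero set. Let $m\ge1$ be an integer such that $F_p=P_p$ for $p\le m-1$, and let $1\le j\le n$.

(1)\,\, If $0<t<D$, then $H^j(g)_{mD-t}=0$.

(2)\,\, The space $H^j(g)_{mD}$ is a subquotient of $H^{j-1}(X\setminus Z,\C)$, as a representation of any finite group of linear transformations fixing $g$.
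\label{integer}
\end{prop}

\noindent
\textbf{Proof}.
Let $0\le t<D$, $a:=j-m$ and $C:=C_a\otimes\OO_X(-t)$. We will construct a linear map
$$
\Psi:\{\omega\in\Omega^j_{mD-t}\mid dg\wedge\omega=0\}\rightarrow\HH^{j-1}(X,C)
$$
whose kernel is contained in $dg\wedge\Omega^{j-1}$.

First let us describe $C^i$ for $0\le i\le j-1$. Put $p:=i-a$, so that $p\le m-1$. If $p<0$, then $C^i=0$. Otherwise we identify $\eta/g^{p+1}$ with $\eta$, and the hypothesis gives
$$
C^i=
\begin{cases}
\Omega_X^i(D-t)&(p=0),\\
\Omega_X^i((p+1)D-t)\,/\,g\,\Omega_X^i(pD-t)&(p\ge1).
\end{cases}
$$
All the twists here are positive since $t<D$. Hence by (\ref{bott}), these sheaves have no higher cohomology, and their global sections are represented by polynomial forms. So $\HH^{j-1}(X,C)$ is the $(j-1)$-th cohomology of the complex $H^0(X,C^\bullet)$.

For the next term, $F_{m-1}=P_{m-1}$ and $F_m\subset P_m$ give an inclusion
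\begin{equation}
C^j\subset\Omega_X^j((m+1)D-t)\,/\,g\,\Omega_X^j(mD-t).
\label{incl}
\end{equation}
On the chart $z_b\ne0$, a local equation of $Z$ is $g/z_b^D$. So for $0\le p\le m-1$, the differential $C^i\rightarrow C^{i+1}$ is given there by
\begin{equation}
\eta\mapsto-(p+1)\Big(dg-Dg\frac{dz_b}{z_b}\Big)\wedge\eta\quad\mbox{modulo } g.
\label{diff}
\end{equation}

Now let $\omega\in\Omega^j_{mD-t}$ satisfy $dg\wedge\omega=0$, and put $\eta:=\iota\omega$. Since $\iota\eta=0$, it defines a global section of $C^{j-1}$. Applying $\iota$ to $dg\wedge\omega=0$, we have
\begin{equation}
Dg\,\omega=dg\wedge\eta.
\label{euler}
\end{equation}
Thus
$$
\Big(dg-Dg\frac{dz_b}{z_b}\Big)\wedge\eta=Dg\Big(\omega-\frac{dz_b}{z_b}\wedge\eta\Big).
$$
The last factor is killed by $\iota$, so it is a section of $\Omega^j_X(mD-t)$ on the chart. By (\ref{incl}) and (\ref{diff}), $\eta$ is a cocycle. Let $\Psi(\omega)$ be its class.

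Assume that $\Psi(\omega)=0$. Then $\eta$ is the image of a global section of $C^{j-2}$. By (\ref{diff}), there is a polynomial form $\zeta$ such that $\eta-dg\wedge\zeta$ is divisible by $g$ on each open set $\{z_b\ne0\}\subset\C^{n+1}$. Here $\zeta=0$ if $C^{j-2}=0$. So $\xi:=(\eta-dg\wedge\zeta)/g$ is regular on $\C^{n+1}\setminus\{0\}$, hence it is a polynomial form. By (\ref{euler}),
$$
Dg\,\omega=dg\wedge(dg\wedge\zeta+g\xi)=g\,dg\wedge\xi .
$$
Therefore $\omega=dg\wedge\xi/D$, as required.

It follows that $H^j(g)_{mD-t}$ is a quotient of the image of $\Psi$. Since $j-1<n$, Theorem \ref{KS} (1) proves (1). When $t=0$, the map $\Psi$ commutes with all linear transformations fixing $g$, so Theorem \ref{KS} (2) proves (2). \eop
\medskip

The next two propositions reduce Theorem \ref{main} to this case. Let $f$ be as in Theorem \ref{main}. Fix integers $N\ge2$ and $s\ge1$, and put $D:=Nd$. Let $u_1,\ldots,u_\ell,y_1,\ldots,y_s$ be variables of degree one.

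Let $T$ be the set of tuples $\varphi=(\varphi_1,\ldots,\varphi_\ell)$ of homogeneous polynomials in $u$, with $\deg\varphi_i=Nw_i$, whose only common zero is the origin. It is a Zariski open subset of the vector space of all tuples of these degrees. It is nonempty since it contains $(u_1^{Nw_1},\ldots,u_\ell^{Nw_\ell})$. Each $\varphi\in T$ is a finite surjective map $\C^\ell\rightarrow\C^\ell$. Put
$$
g_\varphi:=f(\varphi(u))+y_1^D+\cdots+y_s^D .
$$
This is homogeneous of degree $D$. Its singular locus lies in $\{y=0,\ f(\varphi(u))=0\}$, which has codimension at least two in $\C^{\ell+s}$. So $g_\varphi$ is reduced.

\begin{prop}
For every $\varphi\in T$, the map
$$
H^j(f)_k\rightarrow H^{j+s}(g_\varphi)_{Nk+s},\qquad\omega\mapsto\varphi^*\omega\wedge dy_1\wedge\cdots\wedge dy_s
$$
is injective.
\label{injective}
\end{prop}

\noindent
\textbf{Proof}.
The trace of the field extension defined by $\varphi$ extends to rational differential forms, and it satisfies $\Tr(\varphi^*\beta\wedge\xi)=\beta\wedge\Tr\xi$. It takes polynomial forms to polynomial forms. Indeed, for $\ell$-forms this is the classical fact that the Jacobian determinant of $\varphi$ generates the different, and the general case follows by multiplying with the forms $dx_{i_1}\wedge\cdots\wedge dx_{i_q}$. If $\varphi^*\omega=\varphi^*(df)\wedge\xi$, then
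$$
(\deg\varphi)\,\omega=df\wedge\Tr\xi .
$$
So $\varphi^*:H^j(f)_k\rightarrow H^j(f\circ\varphi)_{Nk}$ is injective.

The Koszul complex of $g_\varphi$ is the tensor product over $\C$ of those of $f\circ\varphi$ and $\sum_i y_i^D$. Since $D\ge2$, the class of $dy_1\wedge\cdots\wedge dy_s$ in the latter is nonzero. Hence the K\"unneth formula finishes the proof. \eop

\begin{prop}
Let $m$ be a positive integer with $\alpha(f)+s/D\ge m$. Then there is $\varphi\in T$ such that the hypersurface $\{g_\varphi=0\}\subset\PP^{\ell+s-1}$ satisfies $F_p=P_p$ for $p\le m-1$.
\label{general}
\end{prop}

\noindent
\textbf{Proof}.
Put $G(\varphi,u,y):=g_\varphi(u,y)$, and let $\mathcal Z\subset T\times\PP^{\ell+s-1}$ be the divisor $G=0$. Its minimal exponents can be computed on $T\times(\C^{\ell+s}\setminus\{0\})$.

A singular point of $\{G=0\}$ there satisfies $y=0$. So $u\ne0$, and $x:=\varphi(u)$ is a nonzero point with $f(x)=0$. In particular the singular locus has codimension at least two in the ambient space, and $\mathcal Z$ is reduced. The evaluation map
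$$
T\times(\C^\ell\setminus\{0\})\rightarrow\C^\ell,\qquad(\varphi,u)\mapsto\varphi(u)
$$
is smooth, because for fixed $u\ne0$ it is the restriction to $T$ of a surjective linear map. So by Theorem \ref{TS}, at each singular point we have
$$
\ta_{(\varphi,u,0)}(G)=\ta_x(f)+s/D\ge m .
$$
By Theorem \ref{FP}, $\mathcal Z$ satisfies $F_p=P_p$ for $p\le m-1$.

The level sets of a linear coordinate on $T$ form a base point free pencil on $T\times\PP^{\ell+s-1}$. By Theorem \ref{restriction}, the finitely many equalities $F_p=P_p$ $(0\le p\le m-1)$ persist on a general level set. Repeating this for all the coordinates on $T$, we arrive at a fiber $\{\varphi\}\times\PP^{\ell+s-1}$ with the required property. \eop
\medskip

\noindent
\textbf{Proof of Theorem \ref{main}}.
Since $df\ne0$, we have $H^0(f)=0$. So let $1\le j<\ell$ and $0<k<\alpha(f)d$. Choose $N\ge2$ such that $k+1/N\le\alpha(f)d$, and put $D:=Nd$. Then choose $s\ge1$ such that
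$$
Nk+s+1=mD
$$
for a positive integer $m$. We have
$$
\alpha(f)+\frac sD\ge\frac{Nk+1}{D}+\frac sD=m .
$$
Let $\varphi$ be given by Proposition \ref{general}. Since $j+s\le\ell+s-1$, Proposition \ref{integer} (1) with $t=1$ shows that
$$
H^{j+s}(g_\varphi)_{Nk+s}=H^{j+s}(g_\varphi)_{mD-1}=0 .
$$
By Proposition \ref{injective}, $H^j(f)_k=0$. \eop
\medskip

\noindent
\textbf{Proof of Theorem \ref{mdr}}.
The first statement is Theorem \ref{main} for $j=\ell-1$. A nonzero Koszul derivation has degree at least $d-1\ge c(f)d-\ell+1$. Since $\alpha(f)\ge c(f)$, the bound on $\mdr(f)$ follows. The case $\ell=3$ is Conjecture \ref{conj}. \eop
\medskip

\noindent
\textbf{Proof of Theorem \ref{boundary}}.
Since $\alpha(f)$ is finite, $d\ge2$. Choose $s\ge1$ with $k+s=md$ for an integer $m$, and put $g:=f+y_1^d+\cdots+y_s^d$. As before, $g$ is reduced and its singular points satisfy $y=0$. So Theorem \ref{TS} gives $\alpha(g)\ge\alpha(f)+s/d=m$. By Theorem \ref{FP}, Proposition \ref{integer} applies to $g$.

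Let $\mu_d$ be the group of $d$-th roots of unity. The group $\mu_d^s$ acts on $y_1,\ldots,y_s$, and it acts on $dy:=dy_1\wedge\cdots\wedge dy_s$ by a character $\chi$. By the K\"unneth formula, $\omega\mapsto\omega\wedge dy$ embeds $H^j(f)_k$ into the $\chi$-part of $H^{j+s}(g)_{md}$. The complement of $\{g=0\}$ in $\PP^{\ell+s-1}$ is $M_g/\mu_d$, where $\mu_d$ acts by scalars. So by Proposition \ref{integer} (2), $\dim H^j(f)_k$ is at most the dimension of the $\chi$-part of $H^{j+s-1}(M_g,\C)^{\mu_d}$.

Applying Theorem \ref{join} $s$ times, we have
$$
H^{j+s-1}(M_g,\C)\simeq H^{j-1}(M_f,\C)\otimes\widetilde H^0(\mu_d,\C)^{\otimes s},
$$
compatibly with both actions. The character $\chi$ occurs exactly once in the second factor. So the $\chi$-part is $H^{j-1}(M_f,\C)$, and the scalar $\varepsilon:=e^{2\pi\sqrt{-1}/d}$ acts on it as $\varepsilon^s$ times the monodromy. Its invariants form the eigenspace of the monodromy for $\varepsilon^{-s}=\varepsilon^k=\lambda$. \eop
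\medskip

The range of $k$ in Theorem \ref{main} cannot be enlarged for any $1\le j<\ell$.

\begin{example}
Let $d\ge2$, $1\le j<\ell$ and $f=x_1^d+\cdots+x_j^d$. Then $\alpha(f)=j/d$. The form $dx_1\wedge\cdots\wedge dx_j$ is killed by $df$. It is not in $df\wedge\Omega^{j-1}$ since it does not vanish at the origin. So $H^j(f)_k\ne0$ for $k=j=\alpha(f)d$.
\label{ex1}
\end{example}

Also, the singularities of any reduced plane curve, weighted homogeneous or not, occur on a curve with equality in Conjecture \ref{conj}.

\begin{example}
Let $g=0$ be a reduced plane curve of degree $e$, and let $h=0$ be a curve of degree $e$ meeting it transversally in $e^2$ points. Take an integer $m\ge2/c(g)$ and general constants $\lambda_1,\ldots,\lambda_{m-1}$, and put
$$
f:=g\prod_{i=1}^{m-1}(h-\lambda_ig).
$$
The singularities of $f=0$ are those of $g=0$ together with $e^2$ ordinary $m$-fold points. So $c(f)=2/m$ and $d=me$. The derivation $\det(\nabla g,\nabla h,\nabla\,\cdot\,)$ is nonzero, kills $f$, and has degree $2e-2$. Hence $\mdr(f)=2e-2=c(f)d-2$.
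\label{ex2}
\end{example}

We close with three applications, all in the standard grading. The first says that in low degrees the Jacobian algebra has the Hilbert function of that of a smooth hypersurface.

\begin{cor}
Let $f\ne0$ be homogeneous of degree $d\ge2$, and let $J_f$ be the ideal of its partial derivatives. If $k<(\alpha(f)+1)d-\ell$, then $\dim(S/J_f)_k$ is the coefficient of $t^k$ in $(1+t+\cdots+t^{d-2})^\ell$.
\end{cor}

\noindent
\textbf{Proof}.
Consider the complex $\cdots\rightarrow\Omega^{\ell-1}_{k+\ell-d}\rightarrow\Omega^\ell_{k+\ell}$ with differential $df\wedge$. Its last cohomology is $(S/J_f)_k$, and the others vanish by Theorem \ref{main}. So $\dim(S/J_f)_k$ is determined by the Euler characteristic, which is the same as for $x_1^d+\cdots+x_\ell^d$. \eop
\medskip

The second concerns stability. For curves with weighted homogeneous singularities see \cite{DSe}, and for log canonical pairs see \cite{Gu}.

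\begin{cor}
Let $\ell\ge3$ and let $f$ be reduced and homogeneous of degree $d>\ell$. If
$$
(\ell-1)(c(f)d-\ell)>(\ell-2)(d-\ell),
$$
then the sheaf on $\PP^{\ell-1}$ associated with $D_0(f)$ is slope stable.
\end{cor}

\noindent
\textbf{Proof}.
This subsheaf of $\OO^\ell$ has rank $\ell-1$ and first Chern class $-(d-1)$. Take a subsheaf of it of rank $q$ with $1\le q\le\ell-2$ and first Chern class $-a$. Its determinant gives a nonzero $q$-vector with polynomial coefficients of degree $a$, which is generically a wedge product of derivations killing $f$. Contracting it with $dx_1\wedge\cdots\wedge dx_\ell$, we get a nonzero $(\ell-q)$-form $\omega$ of degree $a+\ell-q$ with $df\wedge\omega=0$.

If $\omega\in df\wedge\Omega^{\ell-q-1}$, then its degree is at least $d$. Otherwise its degree is at least $\alpha(f)d$ by Theorem \ref{main}. In both cases $a+\ell-q\ge c(f)d$. Since the hypothesis implies $c(f)d>\ell$, we have
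$$
\frac aq\ge1+\frac{c(f)d-\ell}{q}\ge1+\frac{c(f)d-\ell}{\ell-2}>\frac{d-1}{\ell-1}.
$$
This is the stability. \eop
\medskip

For the third, let $\A$ be an essential central arrangement in $\C^\ell$ with defining polynomial $Q$ and intersection lattice $L(\A)$. Put $D(\A):=D(Q)$ and $\A_X:=\{H\in\A\mid X\subset H\}$. In this case the bound depends only on $L(\A)$.

\begin{cor}
Every homogeneous $\theta\in D(\A)\setminus S\theta_E$ satisfies
$$
\deg\theta\ge|\A|\cdot\min_{X\in L(\A),\ \{0\}\ne X\ne\C^\ell}\frac{\codim X}{|\A_X|}-\ell+1 .
$$
In particular, if $\A$ is free with exponents $(1,d_2,\ldots,d_\ell)$, then $d_2,\ldots,d_\ell$ satisfy this bound.
\label{arr}
\end{cor}

\noindent
\textbf{Proof}.
By the formula in \cite{M} for the log canonical threshold, applied at the points of $\C^\ell\setminus\{0\}$, the minimum equals $c(Q)$. Now apply Theorem \ref{mdr}. \eop

\begin{example}
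Let $\A$ be an irreducible Weyl arrangement of rank $\ell\ge2$ with Coxeter number $h$. Let $h'$ be the largest Coxeter number of a proper irreducible parabolic subsystem. Then $|\A|=\ell h/2$ and $c(Q)=2/h'$, so the bound in Corollary \ref{arr} is $\ell h/h'-\ell+1$. In the simply laced types it compares with the second smallest exponent $d_2$ as follows:
$$
\begin{array}{c|ccccc}
&A_\ell&D_\ell\ (\ell\ge4)&E_6&E_7&E_8\\ \hline
h&\ell+1&2\ell-2&12&18&30\\
h'&\ell&2\ell-4&8&12&18\\
\mbox{bound}&2&2+2/(\ell-2)&4&9/2&19/3\\
d_2&2&3&4&5&7
\end{array}
$$
In each case $d_2$ is the least integer allowed by Corollary \ref{arr}.
\label{weyl}
\end{example}

\end{document}
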